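# A short proof that distinguished unipotent elements of order $p$ force irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. A theorem of Korhonen (J. Group Theory, 2018) states that a connected reductive subgroup containing a distinguished unipotent element of order $p$ lies in no proper parabolic subgroup of $G$, apart from two examples with $(G,p)=(C_2,2)$. We give a short proof of the full theorem. It uses neither the classification of non-completely reducible subgroups of exceptional groups nor an analysis of indecomposable $\mathrm{SL}_2(K)$-modules. The main step expands the cocharacter of a subgroup of type $A_1$ in base $p$, with associated cocharacters of nilpotent elements as digits.

## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. A unipotent element of $G$ is *distinguished* if no nontrivial torus centralizes it, or equivalently if it lies in no proper Levi subgroup. A subgroup is *$G$-irreducible* if it lies in no proper parabolic subgroup.

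Testerman and Zalesski [TZ13] proved that connected reductive overgroups of regular unipotent elements are $G$-irreducible. Korhonen [Kor18] obtained the same conclusion for distinguished unipotent elements of order $p$, with the following exceptions. Here $E$ is the natural module of $\mathrm{SL}_2(K)$, with its alternating form.

**Proposition 1.1** ([Kor18, Proposition 1.2]). *Let $p=2$ and $G=\mathrm{Sp}(V)$ with $\dim V=4$. Up to conjugacy, exactly two subgroups of type $A_1$ contain a distinguished unipotent element of $G$ and lie in a proper parabolic subgroup. They are the images of $\mathrm{SL}_2(K)$ acting on*

1. *$V=E\perp E$;*
2. *$V=E\otimes E$, with the product form.*

**Theorem 1.2** ([Kor18, Theorem 1.3]). *Let $X$ be a connected reductive subgroup of $G$ which contains a distinguished unipotent element $u$ of $G$ of order $p$. Then either $X$ is $G$-irreducible, or $p=2$, $G$ has type $C_2$, and $X$ is one of the subgroups in Proposition 1.1.*

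The purpose of this paper is to give a simpler proof of these results. The original proof reduces to $X$ of type $A_1$. For classical $G$ it then classifies the $\mathrm{SL}_2(K)$-modules on which $u$ has at most one Jordan block of size $p$. For exceptional $G$ it goes through the Litterick–Thomas classification of non-completely reducible subgroups [LT18] and identifies the unipotent class met by each subgroup of type $A_1$.

Bate, Böhm, Martin and Röhrle [BBMR25] found a uniform proof in good characteristic under an extra hypothesis: some Springer map for $X$ must send $u$ to a distinguished nilpotent element of $\mathrm{Lie}(G)$. This hypothesis can fail when the embedding of $X$ involves Frobenius twists (Remark 4.4). Our argument needs no such hypothesis, and it treats all types other than $A$ together in good characteristic. Type $A$ and the two cases in bad characteristic have short direct proofs.

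We now outline the main step. Let $X$ have type $A_1$, let $\lambda$ be its coroot, and let $\tau$ be the cocharacter attached to $u$ by Bala–Carter theory. Since $u^p=1$, the weights of $\tau$ on $\mathrm{Lie}(G)$ are less than $2p-2$. From this bound we deduce that
$$\lambda=\sum_i p^i\tau_i,\qquad \tau=\sum_i\tau_i,$$
where the $\tau_i$ are associated with nilpotent elements read off from the root subgroup of $X$. Suppose that $X$ lies in the proper parabolic subgroup defined by a cocharacter $\mu$. The optimality of associated cocharacters gives $(\tau_i,\mu)\ge 0$ and $(\tau,\mu)>0$, so $(\lambda,\mu)>0$. But $(\lambda,\mu)=0$, because $X$ has no nontrivial characters.

The reduction to type $A_1$ follows [Kor18]. The formula for $\lambda$ is modelled on the tensor product theorems of Liebeck–Seitz [LS03] and McNinch–Testerman [MT07]. Those theorems assume that $X$ is completely reducible, which is the point at issue here, and we do not use them. The structure theory that we quote is stated in Theorems 3.1, 3.2 and 5.1.

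## 2. Notation

Subgroups are closed and reduced. Theorem 1.2 is unaffected if we replace $G$ by its simply connected cover and $X$ by the identity component of its preimage. We therefore take $G$ to be simply connected, and we write $\mathfrak g=\mathrm{Lie}(G)$.

The cocharacter group $Y(S)$ of a torus $S$ is written additively. For a cocharacter $\nu$ of $G$, let $\mathfrak g(\nu;j)$ be its weight space of weight $j$. We regard $d\nu$ as an element of $\mathfrak g$, so it acts on $\mathfrak g(\nu;j)$ as the scalar $j$. If $\nu\in Y(S)$, then $d\nu=0$ if and only if $\nu\in pY(S)$.

Let $P(\nu)$ be the parabolic subgroup of all $g$ for which $\lim_{t\to0}\nu(t)g\nu(t)^{-1}$ exists. Its Lie algebra is $\mathfrak p(\nu)=\bigoplus_{j\ge0}\mathfrak g(\nu;j)$. For commuting cocharacters $\nu$ and $\mu$, put
$$(\nu,\mu)=\sum_{i,j} ij\,\dim\big(\mathfrak g(\nu;i)\cap\mathfrak g(\mu;j)\big),\qquad \|\nu\|^2=(\nu,\nu).$$
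For each maximal torus $S$, this is a positive definite form on $Y(S)$ which is invariant under the Weyl group.

The *cocharacter of* a homomorphism $\varphi:\mathrm{SL}_2(K)\to G$ is $t\mapsto\varphi(\mathrm{diag}(t,t^{-1}))$.

## 3. Preliminaries on unipotent and nilpotent elements

In this section $p$ is good for $G$, and $G$ is not of type $A$. In particular $p$ is odd and very good.

A cocharacter $\sigma$ is *associated* with a nilpotent element $x\in\mathfrak g$ if $x\in\mathfrak g(\sigma;2)$ and $\sigma$ takes values in the derived group of a Levi subgroup in whose Lie algebra $x$ is distinguished. For $x=0$ this means $\sigma=0$.

**Theorem 3.1.** *Let $x\in\mathfrak g$ be nilpotent. Every torus normalizing $Kx$ commutes with some cocharacter associated with $x$. Any cocharacter $\sigma$ associated with $x$ has the following properties.*

1. *The centralizer of $x$ in $\mathfrak g$ lies in $\mathfrak p(\sigma)$, and $[x,\mathfrak g(\sigma;0)]=\mathfrak g(\sigma;2)$.*
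2. *If $\nu$ is a cocharacter, $N\ge1$ and $x\in\bigoplus_{j\ge 2N}\mathfrak g(\nu;j)$, then $\|\nu\|\ge N\|\sigma\|$.*
3. *If $x^{[p]}=0$, there is a homomorphism $\psi:\mathrm{SL}_2(K)\to G$ with cocharacter $\sigma$ and $d\psi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)=x$. Its image is centralized by $C_G(x)\cap C_G(\sigma)$.*

For existence and (1), see [MT07, §2.5] and [Jan04, 5.8, 5.9]. Part (2) is Premet's theorem [Pre03] that $\sigma$ is optimal in the sense of Kempf and Rousseau; see [McN04, Theorem 21]. Part (3) is due to McNinch [McN05]; see [MT07, §2.7].

The next statement combines the Bala–Carter–Pommerening theorem with Richardson's dense orbit theorem; see [Car85, §§5.2, 5.8, 5.9], [Jan04, §§4, 5] and [Pre03].

**Theorem 3.2.** *Let $u\in G$ be a distinguished unipotent element. There is a cocharacter $\tau$ with only even weights on $\mathfrak g$ such that the following hold, where $P=P(\tau)$, $Q=R_u(P)$, $L=C_G(\tau)$ and $\mathfrak g(j)=\mathfrak g(\tau;j)$.*

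1. *We have $u\in Q$ and $C_G(u)^\circ\le P$. The $G$-conjugates of $u$ in $Q$ form a single $P$-class, which is dense in $Q$.*
2. *We have $\dim\mathfrak g(0)=\dim\mathfrak g(2)$. Every element of $\mathfrak g(2)$ with dense $L$-orbit is a distinguished nilpotent element, and $\tau$ is associated with it.*

We keep this notation, noting that $\tau$ may be replaced by any $P$-conjugate.

Fix a maximal torus of $L$, with root elements $x_\alpha(c)$. Write $v\in Q$ as $\prod x_\alpha(c_\alpha)$, and define its *leading term* to be
$$\ell(v)=\sum_{\langle\alpha,\tau\rangle=2}c_\alpha\,dx_\alpha(1)\in\mathfrak g(2).$$
The action of root elements on $\mathfrak g$ gives
$$(\mathrm{Ad}\,v-1)y\in[\ell(v),y]+\bigoplus_{k\ge j+4}\mathfrak g(k)\qquad\text{for } y\in\mathfrak g(j).\tag{$*$}$$
Taking $y=d\tau$ shows that $(*)$ determines $\ell(v)$. It follows that $\ell:Q\to\mathfrak g(2)$ is a surjective homomorphism, and that it is $P$-equivariant when $P$ acts on $\mathfrak g(2)$ through $P/Q\cong L$.

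Put $e=\ell(u)$. Its $L$-orbit is dense in $\mathfrak g(2)$. Thus $e$ is distinguished, $\tau$ is associated with $e$, and $C_L(e)$ is finite.

**Lemma 3.3.**

1. *The map $\mathrm{ad}\,e$ is injective on $\mathfrak g(j)$ for $j\le0$, and $d\tau=[e,f]$ for some $f\in\mathfrak g(-2)$.*
2. *If $v\in Q$ commutes with $u$, then $[\ell(v),e]=0$.*
3. *If $u^p=1$, then $\mathfrak g(j)=0$ whenever $|j|\ge 2p-2$.*

*Proof.* The spaces $\mathfrak g(-2)$, $\mathfrak g(0)$ and $\mathfrak g(2)$ have the same dimension, so (1) follows from Theorem 3.1(1).

For (2), apply the commutator of $\mathrm{Ad}\,v-1$ and $\mathrm{Ad}\,u-1$ to $d\tau$. By $(*)$, the component of degree $4$ is $[[\ell(v),e],d\tau]=-4[\ell(v),e]$. Hence $[\ell(v),e]=0$.

For (3), we have $(\mathrm{Ad}\,u-1)^p=0$, so $(\mathrm{ad}\,e)^p=0$ by $(*)$. But by (1), the map $(\mathrm{ad}\,e)^p$ is injective on $\mathfrak g(j)$ if $j+2(p-1)\le0$. So $\mathfrak g(j)=0$ for such $j$, and then $\mathfrak g(-j)=0$ too. ∎

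Part (3) slightly sharpens, for distinguished elements, the bound given by Testerman's order formula [Tes95]. The next lemma is a routine application of the Kempf–Rousseau theory.

**Lemma 3.4.**

1. *Let $\sigma$ be associated with a nilpotent element $x$, and let $\mu$ be a cocharacter commuting with $\sigma$. If $x\in\mathfrak p(\mu)$, then $(\sigma,\mu)\ge0$.*
2. *If $\mu\ne0$ commutes with $\tau$ and $e\in\mathfrak p(\mu)$, then $(\tau,\mu)>0$.*

*Proof.* For (1), Theorem 3.1(2) gives $\|N\sigma+\mu\|^2\ge N^2\|\sigma\|^2$ for all $N\ge1$. Expand the left side and let $N\to\infty$.

For (2), let $\bar e\in\mathfrak g(2)$ be the component of $e$ of $\mu$-weight zero. Choose $\bar\tau$ associated with $\bar e$ and commuting with $\tau$ and $\mu$. The cocharacters $\pm(\tau-\bar\tau)$ fix $\bar e$, so $(\bar\tau,\tau-\bar\tau)=0$ by (1). For large $N$ we have $e\in\mathfrak p(\bar\tau-\tau+N\mu)$, so (1) also gives
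$$0\le(\tau,\bar\tau-\tau+N\mu)=N(\tau,\mu)-\|\tau-\bar\tau\|^2 .$$
It remains to show that $\bar\tau\ne\tau$. If $\bar\tau=\tau$, then $\mathrm{ad}\,\bar e:\mathfrak g(0)\to\mathfrak g(2)$ is surjective by Theorem 3.1(1), and hence injective. This is impossible, since its kernel contains the Lie algebra of the torus $\mu(K^*)$. ∎

## 4. Homomorphisms from $\mathrm{SL}_2(K)$

We begin with a calculation familiar from proofs of the Jacobson–Morozov theorem (compare [Kos59]).

**Lemma 4.1.** *Let $x,f,h\in\mathfrak g$ satisfy $[x,f]=h$ and $[h,x]=2x$. If $z\in[x,\mathfrak g]$ commutes with $x$ and $h$, then $z\in(\mathrm{ad}\,x)^{p-1}\mathfrak g$.*

*Proof.* Write $A,F,H$ for $\mathrm{ad}\,x,\mathrm{ad}\,f,\mathrm{ad}\,h$. The relations give $[A^{k+1},F]=(k+1)(H-k)A^k$. Suppose that $z=A^ky$ with $1\le k\le p-2$. Applying the identity to $y$ and using $Az=Hz=0$, we get $A^{k+1}Fy=-k(k+1)z$. So $z\in A^{k+1}\mathfrak g$, and the claim follows by induction. ∎

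The following lemma is the key step. It extracts one base $p$ digit from a cocharacter.

**Lemma 4.2.** *In the setting of Section 3, assume that $u^p=1$, and let $S$ be a maximal torus of $L$. Suppose that $\nu\in Y(S)$ and $x\in\mathfrak g(2)\cap\mathfrak g(\nu;2)$ satisfy*
$$[x,e]=0,\qquad [d\nu,e]=2x.$$
*Then there is a cocharacter $\sigma\in Y(S)$ associated with $x$ such that $\nu-\sigma\in pY(S)$ and $\sigma$ fixes $e-x$.*

*Proof.* Choose $\sigma$ associated with $x$ and commuting with $\nu$ and $\tau$. Since $x^{[p]}\in\mathfrak g(2p)=0$, Theorem 3.1(3) provides a homomorphism $\psi$ for the pair $x,\sigma$.

We first show that $d\sigma=d\nu$. With $f$ as in Lemma 3.3(1), the Jacobi identity gives
$$[[x,f],e]=[x,[f,e]]=[d\tau,x]=2x=[d\nu,e].$$
As $\mathrm{ad}\,e$ is injective on $\mathfrak g(0)$, we get $[x,f]=d\nu$. Also $d\sigma=\left[x,d\psi\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\right]$. Thus $z=d\nu-d\sigma$ lies in $[x,\mathfrak g]\cap\mathfrak g(0)$, and it commutes with $x$ and $d\nu$. By Lemma 4.1 and Lemma 3.3(3),
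$$z\in(\mathrm{ad}\,x)^{p-1}\mathfrak g(2-2p)=0 .$$

Next we claim that *$\sigma$ fixes every $y\in\mathfrak g(j)$ with $j\in\{0,2\}$ and $[d\nu,y]=0$.* The cocharacter $\tau-\sigma$ centralizes $x$ and $\sigma$, so it centralizes the image of $\psi$. Therefore $\psi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ fixes $\tau-\sigma$ and inverts $\sigma$, and so it conjugates $\tau$ to $\tau-2\sigma$.

Suppose that $y$ has a nonzero component of $\sigma$-weight $a$. Then $p$ divides $a$, because $[d\sigma,y]=0$. Moreover $j-2a$ is a weight of $\tau-2\sigma$, and hence of $\tau$. Lemma 3.3(3) gives $|j-2a|<2p-2$. This forces $a=0$, which proves the claim.

The claim applies to $y=e-x$, so $\sigma$ fixes $e-x$. It also applies to every $y\in\mathrm{Lie}(S)$. Since $p$ is odd, no root has zero differential, so the connected centralizer of $\mathrm{Lie}(S)$ in $G$ is $S$. Hence $\sigma\in Y(S)$. Finally, $d\nu=d\sigma$ gives $\nu-\sigma\in pY(S)$. ∎

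We can now prove the main result of this section, in which $G$ may have any type.

**Proposition 4.3.** *Assume that $p$ is good for $G$. Let $\varphi:\mathrm{SL}_2(K)\to G$ be a homomorphism such that $u=\varphi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is distinguished in $G$. Then the image of $\varphi$ is $G$-irreducible.*

*Proof.* Let $\lambda$ be the cocharacter of $\varphi$. Put $u(c)=\varphi\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ and $U=\{u(c):c\in K\}$.

Suppose first that $G=\mathrm{SL}(V)$, so that $u$ has a single Jordan block. Let $m$ be the largest weight of $\lambda$ on $V$, and hence also on $V^*$. The $m$-weight space of $V$ is fixed by $u$. It is therefore the unique $u$-stable line, and it lies in every nonzero submodule. The same holds for $V^*$. If $W$ were a proper nonzero submodule of $V$, then $m$ would be a weight of $W$ and of $(V/W)^*$, and hence of $V/W$. So $m$ would have multiplicity at least two in $V$, a contradiction.

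Now let $G$ be of any other type, and use the notation of Section 3. Note that $u^p=1$. Suppose that the image of $\varphi$ lies in a proper parabolic subgroup $R$.

*Step 1: a common torus.* We have $U\le C_G(u)^\circ\le P$. The image of $U$ in $L$ is connected and lies in the finite group $C_L(e)$, so $U\le Q$. For $g\in\lambda(K^*)$, the element $g^{-1}ug$ lies in $U\le Q$, so it is $P$-conjugate to $u$. Thus $\lambda(K^*)\subseteq C_G(u)P$. This set is a finite union of cosets of $P$, so $\lambda(K^*)\le P$.

The intersection of two parabolic subgroups contains a maximal torus of $G$. Hence there is a maximal torus $S$ of $G$ with $\lambda(K^*)\le S\le P\cap R$. After replacing $\tau$ by a $P$-conjugate, and $L,\ell,e$ accordingly, we have $\tau\in Y(S)$. Also $R=P(\mu)$ for some nonzero $\mu\in Y(S)$.

*Step 2: the leading term of $U$.* The map $c\mapsto\ell(u(c))$ is an additive polynomial, so
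$$\ell(u(c))=\sum_{i=0}^r c^{p^i}e_i,\qquad e=\sum_{i=0}^r e_i,$$
for some $e_i\in\mathfrak g(2)$. Since $\ell$ is $S$-equivariant, the relation $\lambda(t)u(c)\lambda(t)^{-1}=u(t^2c)$ shows that $e_i$ has $\lambda$-weight $2p^i$. Likewise $U\le P(\mu)$ shows that $e_i\in\mathfrak p(\mu)$. By Lemma 3.3(2), each $e_i$ commutes with $e$.

*Step 3: the digits of $\lambda$.* We construct $\nu_0,\dots,\nu_{r+1}\in Y(S)$ such that $e_j$ has $\nu_i$-weight $0$ for $j<i$, and $\nu_i$-weight $2p^{j-i}$ for $j\ge i$. Take $\nu_0=\lambda$.

Given $\nu_i$ with $i\le r$, we have $[d\nu_i,e]=2e_i$. So Lemma 4.2 yields $\tau_i\in Y(S)$ associated with $e_i$, such that $\tau_i$ fixes $e-e_i$ and
$$\nu_{i+1}=(\nu_i-\tau_i)/p\in Y(S).$$
The $e_j$ lie in distinct $\lambda$-weight spaces, so $\tau_i$ fixes each $e_j$ with $j\ne i$. Thus $\nu_{i+1}$ has the required weights.

Both $\nu_{r+1}$ and $\tau-\sum_i\tau_i$ fix $e$. They are therefore zero, as $C_L(e)$ is finite. Hence
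$$\lambda=\sum_{i=0}^r p^i\tau_i,\qquad \tau=\sum_{i=0}^r\tau_i .$$

*Step 4: the contradiction.* By Lemma 3.4,
$$(\lambda,\mu)=(\tau,\mu)+\sum_{i=0}^r(p^i-1)(\tau_i,\mu)>0 .$$
On the other hand, $\mathrm{SL}_2(K)$ acts through $P(\mu)$ on each quotient $\bigoplus_{k\ge j}\mathfrak g(\mu;k)\big/\bigoplus_{k>j}\mathfrak g(\mu;k)$, and it acts with determinant one. So the weights of $\lambda$ on each $\mathfrak g(\mu;j)$ sum to zero, and $(\lambda,\mu)=0$. ∎

**Remark 4.4.** Let $p\ge5$, and embed $X=\mathrm{SL}_2(K)$ in $\mathrm{Sp}_6(K)$ via $E\perp S^3(E)^{[1]}$, where $[1]$ denotes a Frobenius twist. Then $u$ has Jordan blocks of sizes $2$ and $4$, so it is distinguished. The nonzero nilpotent elements of $\mathrm{Lie}(X)$ have rank one, so the extra hypothesis of [BBMR25] fails. In the proof above, $\lambda=\tau_0+p\tau_1$, with one digit for each summand.

## 5. Overgroups of distinguished unipotent elements of order $p$

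In this section we prove Theorem 1.2. We quote two facts about elements of order $p$.

**Theorem 5.1.**

1. ([Tes95, Theorem 0.1]; see [McN03] for a uniform proof.) *In a semisimple group for which $p$ is good, every unipotent element of order $p$ lies in a subgroup of type $A_1$.*
2. ([PST00, Lemmas 4.1 and 4.2].) *If $p$ is bad for a simple group $H$ which has a distinguished unipotent element of order $p$, then $(H,p)$ is $(C_2,2)$ or $(G_2,3)$.*

We treat the two cases in (2) directly. The next lemma is known (see [Ste10]).

**Lemma 5.2.** *Let $G$ have type $G_2$, with $p\ne2$. If a subgroup $X$ of type $A_1$ lies in a proper parabolic subgroup, then it lies in a proper Levi subgroup.*

*Proof.* Let $R$ be a maximal parabolic subgroup containing $X$, with Levi factor $M$. Then $M'=[M,M]\cong\mathrm{SL}_2(K)$. Let $\pm\alpha$ be its roots with respect to a maximal torus $S$ of $M$.

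The projection $X\to M'$ is bijective. So $X$ has a central involution $z$ which maps to the central element $\alpha^\vee(-1)$ of $M$. As $z$ is semisimple, after conjugating in $R$ we may assume that $z\in S$, and then $z=\alpha^\vee(-1)$.

In type $G_2$, the roots having even pairing with $\alpha^\vee$ are $\pm\alpha$ and the two roots orthogonal to $\alpha$. Hence $X\le C_R(z)^\circ=MU_\beta$, where $U_\beta$ is a root subgroup commuting with $M'$. The quotient $MU_\beta/M'$ is solvable and $X$ is perfect, so $X\le M'$. ∎

*Proof of Proposition 1.1.* Let $b$ be the form on $V$. For $d=1,2$, let $\mathcal C_d$ be the set of subgroups of type $A_1$ which stabilize a totally isotropic $d$-space and lie in no proper Levi subgroup. Every subgroup with the properties in the proposition belongs to $\mathcal C_1$ or $\mathcal C_2$.

Let $X\in\mathcal C_2$ stabilize the totally isotropic $2$-space $W$. Since $V/W\cong W^*$ and $X$ is not unipotent, $X$ induces $\mathrm{SL}(W)$ on $W$. So $W$ is simple and $V/W\cong W$. Simple modules have no self-extensions [Jan03, II.2.12], so $V=W\oplus W'$ with $W'\cong W$.

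The submodule $W'$ is not totally isotropic, since $X$ lies in no proper Levi subgroup. Hence $V=W'\perp W'^\perp$. An $X$-isomorphism between these two planes can be rescaled to an isometry, so $X$ is as in (1). In particular, all members of $\mathcal C_2$ are conjugate.

The group $G$ has a bijective endomorphism which interchanges long and short root subgroups [Ste68, §10]. It interchanges the two classes of maximal parabolic subgroups and permutes the Levi subgroups, so it maps $\mathcal C_1$ into $\mathcal C_2$. Therefore all members of $\mathcal C_1$ are conjugate as well.

It remains to check the two examples. An involution $g$ in a proper Levi subgroup either has $\operatorname{rank}(g-1)=1$, or preserves a decomposition of $V$ into two totally isotropic planes. In the second case $b(v,gv)=0$ for all $v\in V$.

Let $u$ be an involution of $\mathrm{SL}_2(K)$, and choose $y\in E$ with $uy\ne y$. In both (1) and (2), the map $u-1$ has rank two on $V$. Also $b(v,uv)\ne0$ for $v=(y,0)$ in (1), and for $v=y\otimes y$ in (2). So $u$ is distinguished in both cases.

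The subgroup (1) stabilizes the diagonal of $E\perp E$, which is totally isotropic, so it lies in $\mathcal C_2$. The subgroup (2) fixes $y\otimes uy+uy\otimes y$, so it lies in $\mathcal C_1$. They are not conjugate, because (1) fixes no nonzero vector. ∎

*Proof of Theorem 1.2.* Suppose that $X$ lies in a proper parabolic subgroup. No nontrivial torus centralizes $u$, so $X$ is semisimple. It maps with finite kernel into a proper Levi subgroup, so $1\le\operatorname{rank}X<\operatorname{rank}G$. In particular, if $G$ has rank at most two, then $X$ has type $A_1$.

Suppose that $G$ has rank at least three. By Theorem 5.1(2), $p$ is good for $G$. We claim that $p\ge5$. Otherwise $G$ is classical, and the Jordan blocks of $u$ on the natural module have size at most $3$. There is a single block in type $A$, and in the other types the block sizes are distinct and of the same parity [LS12, Proposition 3.5]. Either way $G$ has rank at most two, which proves the claim.

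The component of $u$ in each simple factor of $X$ is distinguished in that factor and has order $p$. Since $p\ge5$, Theorem 5.1(2) shows that $p$ is good for $X$. By Theorem 5.1(1), $u$ lies in a subgroup of $X$ of type $A_1$.

Thus in every rank there is a homomorphism $\varphi:\mathrm{SL}_2(K)\to X$ with $u=\varphi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Its image is not $G$-irreducible, so $p$ is bad for $G$ by Proposition 4.3. Hence $(G,p)$ is $(G_2,3)$ or $(C_2,2)$, and $X$ has type $A_1$. Lemma 5.2 excludes the first case, since $u$ lies in no proper Levi subgroup. In the second case, $X$ is given by Proposition 1.1. ∎
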